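\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{supp}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
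\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[Selection of integral curves via the strong Markov property]{Selection of integral curves via the strong Markov property and singular sets of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the selection problem for the flow of a bounded divergence-free vector field on $\T^d$ that is of bounded variation (BV) only outside a closed subset $\Sigma$ of space-time. If $\Sigma$ is a countable union of closed sets of finite $d$-dimensional Hausdorff measure, we prove that exactly one incompressible measure on integral curves is strongly Markov. This extends a theorem of Pitcho (arXiv:2612.05812) from countably many singular times to singular sets of codimension one, where the ordinary Markov property no longer selects. For autonomous fields it gives a canonical Markov semigroup. The result is optimal on the Hausdorff scale: for every uncountable closed set of times and every $d\geq2$, we construct a field, singular only at these times, with two distinct injective measure-preserving flows. This answers Pitcho's question on uncountable singular sets in the negative.
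\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Selection of Lagrangian representations: existing results}
Let $X\coloneqq\T^d$, $I\coloneqq[0,T]$, $Z\coloneqq I\times X$, and let $b\colon Z\to\R^d$ be an integrable Borel vector field with $\Div b=0$. A \emph{Lagrangian representation} of $b$ is a probability measure $\eta$ on $\Gamma\coloneqq C(I;X)$ that is concentrated on integral curves of $b$ and satisfies
\[
(e_t)_\#\eta=\Leb^d\qquad\text{for all }t\in I,
\]
where $e_t(\gamma)\coloneqq\gamma_t$. We denote the set of these measures by $\Rep(b)$. It is nonempty by the superposition principle. Each $\eta\in\Rep(b)$ solves the Cauchy problem for the continuity equation
\begin{equation}\label{eq:CE}
\partial_t\rho+\Div(\rho b)=0
\end{equation}
with bounded data, through the formula $\rho_t\Leb^d=(e_t)_\#\big((\rho_0\circ e_0)\eta\big)$.

We say that $b$ is \emph{BV off} a closed set $\Sigma\subset Z$ if every point of $Z\setminus\Sigma$ has a neighbourhood $J\times B$ such that $b\in L^1(J;BV(B))$. When $\Sigma=\emptyset$, the theory of DiPerna--Lions \cite{DL89} and Ambrosio \cite{Amb04} shows that $\Rep(b)$ has a single element. Uniqueness survives if $\Sigma$ is so small that almost all trajectories avoid it; see \cite{Aiz78b,MS20}. It is lost for bounded fields that are singular on a hyperplane, by the examples of Aizenman \cite{Aiz78a} and Depauw \cite{Dep03}.

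One therefore asks for a criterion that singles out one solution. Neither smoothing the field \cite{CCS20,DLG22} nor adding a vanishing diffusion \cite{CCS23,HT23} provides one in general. Positive results for fields singular only at the initial time were obtained in \cite{Pit24,MPS24}. The most general positive result we know is due to Pitcho \cite[Theorem~1.1]{Pit26b}, who works on $\R^d$: if $b$ is BV off $D\times\R^d$ for a closed \emph{countable} set of times $D$, then exactly one Lagrangian representation has the Markov property. Two questions remain.
\begin{enumerate}[label=(Q\arabic*),itemsep=0.25em]
\item\label{Q1} Does the theorem hold when $D$ is uncountable, for instance a Cantor set? This is left open in \cite[Remark~1.5]{Pit26b}.
\item\label{Q2} Is there a selection principle when the singular set is not a union of time slices? For an autonomous field that is not BV, every time is singular, so the theorem above does not apply.
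\end{enumerate}

\subsubsection*{Singular sets of codimension one: main results}
We answer both questions. For \ref{Q2}, the Markov property at deterministic times is too weak (Example~\ref{ex:main}), because different trajectories reach $\Sigma$ at different times. We impose it at stopping times instead.

Write $\bg_t\coloneqq(t,\gamma_t)\in Z$, and call $\gamma|_{[0,t]}$ and $\gamma|_{[t,T]}$ the \emph{past} and the \emph{future} of $\gamma$ at $t$. Stopping times take values in $I$ and refer to the natural filtration $\F_t\coloneqq\sigma(e_s:s\leq t)$, which is neither completed nor made right-continuous.

\begin{definition}[Strong Markov property]\label{def:strong}
A measure $\eta\in\Rep(b)$ is \emph{strongly Markov} if, for every stopping time $\tau$, the past and the future at $\tau$ are conditionally independent given $\bg_\tau$.\footnote{The same term is used in \cite{Pit26a} for a different property, involving continuity of the disintegrations.}
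\end{definition}

There is a variant that does not distinguish a direction of time. For a Borel set $A\subset Z$, let $N_A(\gamma)$ be the number of \emph{visits} of $\gamma$ to $A$, that is, of times $t$ with $\bg_t\in A$. We call $A$ \emph{thin} for $\eta$ if $\int N_A\dd\eta<\infty$. In this case the \emph{visit measure} $\eta^A$ is the finite measure on $I\times\Gamma$ given by
\begin{equation}\label{eq:visit}
\int f\dd\eta^A\coloneqq\int\sum_{r:\,\bg_r\in A}f(r,\gamma)\dd\eta(\gamma).
\end{equation}
We say that $\eta$ is \emph{Markov along} $A$ if, under $\eta^A(\mathrm{d}r,\mathrm{d}\gamma)$, the past and the future at $r$ are conditionally independent given $\bg_r$. For $A=\{t\}\times X$ this is the Markov property at time $t$.

\begin{theorem}[Selection by the strong Markov property]\label{thm:main}
Let $b$ be bounded, divergence-free and BV off a closed set $\Sigma\subset Z$. Assume that $\Sigma=\bigcup_{k\in\mathbb N}F_k$, where each $F_k$ is closed and $\Ha^d(F_k)<\infty$. Then every $F_k$ is thin for every $\eta\in\Rep(b)$, and for such $\eta$ the following are equivalent:
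\begin{enumerate}[label=(\Alph*),font=\normalfont,itemsep=0.25em]
\item\label{A} $\eta$ is strongly Markov;
\item\label{B} there is a Borel family of probability measures $(P_z)_{z\in Z}$ such that, for every stopping time $\tau$, the conditional law of the future at $\tau$ given the past is $P_{\bg_\tau}$;
\item\label{C} $\eta$ is Markov along every Borel set that is thin for $\eta$;
\item\label{D} $\eta$ is Markov along every $F_k$.
\end{enumerate}
Moreover, exactly one $\eta^*\in\Rep(b)$ has these properties.
\end{theorem}

Since $Z$ has dimension $d+1$, the hypothesis asks $\Sigma$ to have codimension one. No rectifiability, transversality or trace assumption is made, and a trajectory may cross $\Sigma$ infinitely often. Our second result shows that the conclusion fails for slightly larger sets.

\begin{theorem}[Non-uniqueness for uncountably many singular times]\label{thm:counter}
Let $d\geq2$, and let $D\subset I$ be closed and uncountable. There are a bounded divergence-free field $b$ that is BV off $D\times X$, a Borel set $X_0\subset X$ of full measure, and Borel maps $\Phi^0,\Phi^1\colon I\times X_0\to X$ such that, for $i=0,1$,
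\begin{enumerate}[label=(\roman*),font=\normalfont]
\item for every $x\in X_0$, the curve $t\mapsto\Phi^i_t(x)$ is an integral curve of $b$ starting at $x$;
\item for every $t\in I$, the map $\Phi^i_t$ is injective and preserves $\Leb^d$;
\item $\Phi^0_T\neq\Phi^1_T$ on a set of positive measure.
\end{enumerate}
\end{theorem}

Under the representation induced by either flow, any single point $\bg_t$ determines the whole path. Both representations are therefore strongly Markov. Together with Theorem~\ref{thm:main} for $F_k=\{t_k\}\times X$, this settles \ref{Q1} for every closed set of times.

\begin{corollary}\label{cor:times}
Let $d\geq2$, and let $D\subset I$ be closed. Every bounded divergence-free field that is BV off $D\times X$ has a unique Markov Lagrangian representation if and only if $D$ is countable. The same holds with ``strongly Markov'' in place of ``Markov''.
\end{corollary}

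The proofs are divided as follows.
\begin{itemize}[label=\textbf{-},itemsep=0.25em]
\item Existence of a measure satisfying \ref{C} (Sections~\ref{sec:glue} and~\ref{sec:exist}). We cut the paths at their visits to a thin set and reconnect the pieces independently. The Markov property is not closed under narrow convergence, so the order of these operations matters. We follow a transfinite exhaustion of $Z$ by open sets, and never again change the law of the paths inside a set already treated.
\item Uniqueness under \ref{D} (Section~\ref{sec:unique}). This is an induction along the same exhaustion.
\item \ref{C}$\Rightarrow$\ref{B}$\Rightarrow$\ref{A}$\Rightarrow$\ref{D} (Section~\ref{sec:stop}). The first implication uses that trajectories do not cross outside $\Sigma$.
\item Theorem~\ref{thm:counter} (Section~\ref{sec:counter}). We break an area-preserving isotopy into small pieces and let them act, at the singular times, on ever deeper binary digits of the position. Their total displacement is then invisible to the differential equation, while their total effect is not the identity.
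\end{itemize}
Independent reconnection at a deterministic time appears in \cite{BJ22,Pit26a,Pit26b}, and our exhaustion is a space-time counterpart of the induction over countable closed sets in \cite{Pit26b}. Joining pieces of paths into a Markov process goes back to \cite{INW66}. The notion of untangled trajectories, and the use of Kellerer's duality to obtain it, come from Bianchini--Bonicatto \cite{BB20}.

\subsubsection*{Further results}
\begin{itemize}[itemsep=0.25em]
\item \textbf{Theorem~\ref{thm:general}} (Unbounded fields)\textbf{.} Boundedness and the Hausdorff measure are used only to show that the sets $F_k$ are thin. As time slices are always thin, we recover the torus version of Pitcho's theorem for integrable fields.
\item \textbf{Corollary~\ref{cor:semigroup}} (Selected solutions)\textbf{.} The measure $\eta^*$ defines an evolution family for \eqref{eq:CE}. For autonomous fields, it is a Markov semigroup whose generator extends $-b\cdot\nabla$.
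\item \textbf{Remark~\ref{rem:sharp}} (Sharpness)\textbf{.} In Theorem~\ref{thm:main}, $\Ha^d$ cannot be replaced by the Hausdorff measure of any gauge that is $o(r^d)$. The entropy criterion of \cite[Theorem~1.3]{Pit26b} also fails for every uncountable $D$.
\end{itemize}
We do not treat closed sets of $\sigma$-finite $\Ha^d$-measure that are not countable unions of \emph{closed} sets of finite measure.

\subsubsection*{An illustrative example}
\begin{example}[Mixing and unmixing across a plane]\label{ex:main}
We use Depauw's field followed by its time reversal, as in \cite{Dep03,DLG22}. This is a bounded divergence-free field $u(s,y)$ on $[-\frac12,\frac12]\times\T^2$, locally BV in $(s,y)$ for $s\neq0$, with $u(-s,y)=-u(s,y)$. Its flow $Y_s$, started at $s=-\frac12$, is invertible for $s<0$. The limit $Y_0$ mixes a chessboard function $c\colon\T^2\to\{\pm1\}$ completely, that is, $(Y_0)_\#(c\Leb^2)=0$. Set $Y_s\coloneqq Y_{-s}$ for $s>0$ and extend periodically in $s$. Consider on $\T^3$ the autonomous field
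\[
b(y,s)\coloneqq(u(s,y),1),\qquad \Sigma\coloneqq I\times\{s=0\},\qquad T=\tfrac12 .
\]

\noindent$\bullet$ \textit{A Markov representation that is not strongly Markov.} Let $\eta$ be the law of $t\mapsto(Y_{s+t}(\xi),s+t)$ for $(\xi,s)$ uniform in $\T^3$. At a fixed time, almost every particle is off the plane, and its position determines its path. Hence $\eta$ is Markov. Let $\tau$ be the hitting time of $\Sigma$, truncated at $T$. On $\{0<\tau<T\}$ the colour $c(\xi)$ is a function of the past and also of the future. Given $\bg_\tau$, it takes both values with probability $\frac12$. So $\eta$ is not strongly Markov.

\smallskip\noindent$\bullet$ \textit{The selected representation.} The measure $\eta^*$ of Theorem~\ref{thm:main} is thus a second Markov representation. Under $\eta^*$, the colours before and after the crossing are independent. Note that the outgoing colour is known immediately after $\tau$. This is why the filtration cannot be made right-continuous.
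\end{example}

\subsubsection*{Organization of the paper}
\textbf{Section~\ref{sec:prel}} contains the properties of $\Rep(b)$ that we need and a way to compare path measures inside an open set. \textbf{Section~\ref{sec:selection}} proves Theorem~\ref{thm:main}, and \textbf{Section~\ref{sec:counter}} proves Theorem~\ref{thm:counter}. Measurability is discussed in the \textbf{Appendix}.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notions and notations}
\subsubsection*{Arcs}
An \emph{arc} is a continuous map $\omega\colon[s_\omega,t_\omega]\to X$ with $0\leq s_\omega\leq t_\omega\leq T$. Its endpoints in $Z$ are $\ini(\omega)\coloneqq\bar\omega_{s_\omega}$ and $\out(\omega)\coloneqq\bar\omega_{t_\omega}$. Extending arcs by constants identifies the set $\Arc$ of arcs with a closed subset of $I^2\times\Gamma$, so $\Arc$ is Polish.

Let $U\subset Z$ be relatively open. The \emph{$U$-arcs} of $\gamma\in\Gamma$ are its restrictions to the closures of the connected components of $\{t\in I:\bg_t\in U\}$. If $\bg_r\in U$, the time $r$ divides the $U$-arc through $r$ into the \emph{$U$-past} and the \emph{$U$-future} at $r$.

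\subsubsection*{Conditional independence}
Conditional independence under a finite measure refers to its normalization. The past and the future are conditionally independent given $\bg_r$ if and only if the conditional expectation of every bounded function of the future, given the past, is a function of $\bg_r$. We use two elementary facts.
\begin{enumerate}[label=(CI\arabic*)]
\item\label{CI1} If $A=\bigcup_iA_i$ is thin and the $A_i$ are countably many Borel sets, then conditional independence given $\bg_r$ holds under $\eta^A$ if and only if it holds under every $\eta^{A_i}$.
\item\label{CI2} Conditional independence given a fixed random variable passes to almost sure limits.
\end{enumerate}

\subsection{Lagrangian representations}
Throughout, $b\in L^1(Z;\R^d)$ is Borel and divergence-free.

\begin{lemma}[Compactness]\label{lem:compact}
The set $\Rep(b)$ is nonempty, convex and narrowly compact.
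\end{lemma}
\begin{proof}
It is nonempty by the superposition principle \cite[Theorem~3.4]{AC14}, whose proof applies on the torus. Convexity is clear. Choose a convex superlinear $\Theta$ with $\int_Z\Theta(|b|)<\infty$. This integral equals $\iint\Theta(|\dot\gamma_t|)\dd t\dd\eta$ for every $\eta\in\Rep(b)$, which gives tightness.

Let $\eta$ be a narrow limit of elements of $\Rep(b)$. Its marginals are $\Leb^d$. For a vector field $c$, set
\[
\Delta_c(\gamma)\coloneqq 1\wedge\sup_{t\in I}\Big|\gamma_t-\gamma_0-\int_0^tc(\bg_s)\dd s\Big|,
\]
computing the increment on a lift of $\gamma$ to $\R^d$. Under any measure with marginals $\Leb^d$, the integral of $|\Delta_b-\Delta_c|$ is at most $\|b-c\|_{L^1}$. If $c$ is continuous, so is $\Delta_c$, and thus $\int\Delta_b\dd\eta\leq2\|b-c\|_{L^1}$. Letting $c\to b$ gives $\eta\in\Rep(b)$.
\end{proof}

\begin{lemma}[Sets of codimension one are thin]\label{lem:thin}
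Let $|b|\leq L$. For every closed $F\subset Z$ and every $\eta\in\Rep(b)$,
\[
\int N_F\dd\eta\leq C(d,L)\,\Ha^d(F).
\]
\end{lemma}
\begin{proof}
Assume $\Ha^d(F)<\infty$, and let $0<\delta<T/2$. Cover $F$ by balls $B(z_i,r_i)$ with $r_i\leq\delta$ and $\sum_ir_i^d\leq C(d)\Ha^d(F)+\delta$. If the graph of an $L$-Lipschitz path meets $B(z_i,r_i)$, it spends a time at least $r_i$ in $B(z_i,(2+L)r_i)$. Since the marginals of $\eta$ are $\Leb^d$, this event has probability at most
\[
r_i^{-1}\Leb^{d+1}\big(B(z_i,(2+L)r_i)\big)\leq C(d,L)\,r_i^d .
\]
Let $M_\delta(\gamma)$ be the number of balls met by the graph of $\gamma$. Visits more than $2\delta$ apart in time lie in different balls, so $N_F\leq\liminf_{\delta\to0}M_\delta$. Fatou's lemma concludes the proof.
\end{proof}

The next lemma rests on two known results.
\begin{enumerate}[label=(R\arabic*),itemsep=0.25em]
\item\label{R1} (\cite{Amb04}, in the local form of \cite[Theorem~3.4]{ACF15}.) Let $B$ be a small ball and $b\in L^1([s,t];BV(2B))$ be divergence-free. Let $\lambda$ be a finite measure concentrated on integral curves $\omega\colon[s,t]\to B$, with marginals bounded by a fixed multiple of $\Leb^d$. Then $\omega$ is $\lambda$-a.e.\ a function of $\omega_s$. By time reversal, it is also $\lambda$-a.e.\ a function of $\omega_t$.
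\item\label{R2} (\cite{Kel84}; see \cite[Proposition~2.1]{BGMS09}.) If a Borel set $R\subset\Gamma\times\Gamma$ is null for every coupling of $\eta$ with itself, then $R\subset(N\times\Gamma)\cup(\Gamma\times N)$ for some $\eta$-null Borel set $N$.
\end{enumerate}

\begin{lemma}[Untangling off $\Sigma$]\label{lem:untangle}
Let $b$ be BV off $\Sigma$, let $\Omega\coloneqq Z\setminus\Sigma$, and let $\eta\in\Rep(b)$. There are a Borel set $G\subset\Gamma$ with $\eta(G)=1$ and a Borel map $\mathfrak a\colon\Omega\to\Arc$ such that, whenever $\gamma\in G$ and $\bg_r\in\Omega$, the $\Omega$-arc of $\gamma$ through $r$ is $\mathfrak a(\bg_r)$.
\end{lemma}
\begin{proof}
Fix $B$ and $[s,t]$ as in \ref{R1}. Let $R$ be the Borel set of pairs $(\gamma,\gamma')$ whose restrictions to $[s,t]$ take values in $B$, are distinct, and meet at some time. For such a pair, let $\omega$ follow $\gamma$ up to the first meeting time in $[s,t]$ and $\gamma'$ afterwards. Define $\omega'$ by exchanging the roles of $\gamma$ and $\gamma'$.

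Given a coupling $\pi$ of $\eta$ with itself, let $\lambda$ be the sum of the images of $\pi|_R$ under the four maps $\gamma|_{[s,t]}$, $\gamma'|_{[s,t]}$, $\omega$, $\omega'$. At each time, $(\omega_r,\omega'_r)$ is a permutation of $(\gamma_r,\gamma'_r)$. Hence the marginals of $\lambda$ are at most $4\Leb^d$. As $\omega_s=\gamma_s$ and $\omega_t=\gamma'_t$, \ref{R1} gives $\gamma|_{[s,t]}=\omega=\gamma'|_{[s,t]}$ for $\pi$-a.e.\ pair in $R$. Thus $\pi(R)=0$, and \ref{R2} provides a null set $N$.

Take the union of these null sets over all admissible balls with rational data and all $s,t\in T\mathbb Q\cap I$. Let $G$ be a $\sigma$-compact set of full measure in its complement. If $\gamma,\gamma'\in G$ and $\bg_r=\bg'_r\in\Omega$, then the two paths coincide near $r$. By connectedness, their $\Omega$-arcs through $r$ coincide. This defines $\mathfrak a$ on the $\sigma$-compact set $\Omega\cap\{\bg_r:\gamma\in G,\ r\in I\}$. Its graph is analytic, so $\mathfrak a$ is Borel \cite[Theorem~14.12]{Kec95}. We extend it to $\Omega$ by a constant.
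\end{proof}

\subsection{Comparison of path measures in an open set}
For an open set $U\subset Z$, let
\[
n_U(\eta)\coloneqq\int\sum_{\omega\text{ a $U$-arc of }\gamma}\delta_\omega\dd\eta(\gamma).
\]
This is a $\sigma$-finite measure on $\Arc$. We say that $\eta$ and $\eta'$ \emph{agree in $U$} if $n_U(\eta)=n_U(\eta')$.

\begin{lemma}\label{lem:agree}
Two probability measures on $\Gamma$ agree in $U$ if and only if, for all $s\leq t$, the corresponding laws of $\gamma|_{[s,t]}$ coincide on the open set of paths with graph in $U$. Moreover:
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item\label{ag1} agreement passes to open subsets and to increasing unions of open sets;
\item\label{ag2} the measures that agree in $U$ with a given one form a narrowly closed set;
\item\label{ag3} for Borel $A\subset U$, thinness of $A$ and the joint law of the $U$-past and the $U$-future under $\eta^A$ depend only on $n_U(\eta)$.
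\end{enumerate}
\end{lemma}
\begin{proof}
A restriction $\gamma|_{[s,t]}$ with graph in $U$ is part of exactly one $U$-arc. This proves necessity. The same observation for $s=t$ proves \ref{ag3}.

Conversely, fix $q\in I$. The events that $\gamma|_{[s,t]}$ has graph in $U$ and lies in a given Borel set, for $s\leq q\leq t$, form a $\pi$-system. On $\{\bg_q\in U\}$ they generate the $\sigma$-algebra of the $U$-arc through $q$. So the law of this arc is the same for both measures. Let $(q_k)$ be dense in $I$, and assign each $U$-arc $\omega$ to the first $k$ with $\bar\omega_{q_k}\in U$. Summing over $k$ recovers $n_U$.

Item \ref{ag1} follows because graphs are compact. Item \ref{ag2} follows because the restriction of a measure to an open set is determined by the bounded continuous functions vanishing outside that set.
\end{proof}

\section{The strongly Markov representation}\label{sec:selection}

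By Lemma~\ref{lem:thin}, Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:general}
Let $b\in L^1(Z;\R^d)$ be divergence-free and BV off a closed set $\Sigma=\bigcup_kF_k$, where each $F_k$ is closed and thin for every element of $\Rep(b)$. Then the properties \ref{A}--\ref{D} are equivalent, and exactly one element of $\Rep(b)$ has them.
\end{theorem}

We keep these assumptions until the end of Section~\ref{sec:stop}. Define open sets $U_\alpha\subset Z$ by transfinite recursion, starting from $U_0\coloneqq\Omega=Z\setminus\Sigma$ and taking unions at limit ordinals. If $U_\alpha\neq Z$, the compact set $Z\setminus U_\alpha$ is covered by the $F_k$. By Baire's theorem, there are an open set $V_\alpha$ and an index $k(\alpha)$ with
\begin{equation}\label{eq:baire}
\emptyset\neq W_\alpha\coloneqq V_\alpha\setminus U_\alpha\subset F_{k(\alpha)} .
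\end{equation}
We then set $U_{\alpha+1}\coloneqq U_\alpha\cup V_\alpha=U_\alpha\cup W_\alpha$. The sets increase strictly and $Z$ is second countable, so $U_{\alpha^*}=Z$ for a countable ordinal $\alpha^*$.

\subsection{Gluing along a thin set}\label{sec:glue}
Let $F\subset Z$ be closed and thin for $\eta\in\Rep(b)$. Cutting a path at its visits to $F$ in $(0,T)$ gives, $\eta$-almost surely, finitely many arcs of positive duration. We call them \emph{segments}, and define the finite measure
\[
m(\eta)\coloneqq\int\sum_{\omega\text{ a segment of }\gamma}\delta_\omega\dd\eta(\gamma).
\]

\begin{lemma}[Gluing]\label{lem:glue}
There is $\eta'\in\Rep(b)$ with the following properties:
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item\label{gl1} $m(\eta')=m(\eta)\eqqcolon m$; in particular, $\eta'$ agrees with $\eta$ in every open set disjoint from $F$;
\item\label{gl2} there are Borel families $(\Pi_z)$ and $(Q_z)$ of probability measures on $\Arc$ such that, for all Borel $f\geq0$,
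\begin{multline*}
\int\sum_{\omega\text{ a segment of }\gamma}f\big(\gamma|_{[0,s_\omega]},\omega,\gamma|_{[t_\omega,T]}\big)\dd\eta'(\gamma)\\
=\iiint f(\omega^-,\omega,\omega^+)\dd\Pi_{\ini(\omega)}(\omega^-)\dd Q_{\out(\omega)}(\omega^+)\dd m(\omega);
\end{multline*}
\item\label{gl3} $\eta'$ is Markov along $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{1}{A chain of segments} Let $\nu\coloneqq\ini_\#m$, and disintegrate $m=\int m_z\dd\nu(z)$. Each visit in $(0,T)$ ends one segment and starts the next, so
\begin{equation}\label{eq:balance}
\ini_\#m=\delta_0\otimes\Leb^d+(\out_\#m)|_{\{t<T\}} .
\end{equation}
Start from a point $z$ with law $\delta_0\otimes\Leb^d$ and draw an arc from $m_z$. As long as the last arc ends at a point $z$ before time $T$, draw a further arc from $m_z$. Let $m^j$ be the law of the $j$-th arc on the event that it is drawn.

If $\sum_{j\leq k}m^j\leq m$, then \eqref{eq:balance} shows that the laws of the first $k+1$ starting points add up to at most $\nu$. So the chain uses $m_z$ only where it is defined, and $\sum_{j\leq k+1}m^j\leq m$. By induction, $\bar m\coloneqq m-\sum_jm^j\geq0$.

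\step{2}{No mass is lost} The measure $\sum_jm^j$ also satisfies \eqref{eq:balance}. Subtracting gives $\ini_\#\bar m=(\out_\#\bar m)|_{\{t<T\}}$. Comparing total masses, we get $\ini_\#\bar m=\out_\#\bar m$, and hence
\[
\int(t_\omega-s_\omega)\dd\bar m(\omega)=0 .
\]
Segments have positive duration, so $\bar m=0$. The expected number of steps is then $m(\Arc)<\infty$, and the chain reaches time $T$ almost surely.

Let $\eta'$ be the law of the concatenated path. It is concentrated on integral curves, and its segments are the arcs of the chain. Thus $m(\eta')=m$. The marginals of a path measure are determined by $m$, so $\eta'\in\Rep(b)$. If $U\cap F=\emptyset$, every $U$-arc lies within one segment, so $n_U$ is determined by $m$ as well. This proves \ref{gl1}.

\step{3}{Independence} Let $\Pi$ be the sum over $j\geq0$ of the laws of the concatenation of the first $j$ arcs, restricted to the event that it ends before $T$. For $j=0$ we take the trivial arc at the initial point. Then $\out_\#\Pi=\nu$, and we disintegrate $\Pi=\int\Pi_z\dd\nu(z)$. Let $Q_z$ be the law of the concatenated chain started at $z$, with the trivial arc if $z$ has time $T$. By the Markov property of the chain, the left-hand side in \ref{gl2} is the integral of $f$ against
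\[
\dd Q_{\out(\omega)}(\omega^+)\dd m_z(\omega)\dd\Pi_z(\omega^-)\dd\nu(z).
\]
This is \ref{gl2}. It also shows that, at a visit $z\in F$ with time in $(0,T)$, the past and the future have conditional law $\Pi_z\otimes Q_z$. At the times $0$ and $T$ one of them is trivial. This proves \ref{gl3}.
\end{proof}

\subsection{From local to global: existence}\label{sec:exist}

\begin{definition}
Let $U\subset Z$ be open. We call $\eta\in\Rep(b)$ \emph{Markov in $U$} if, for every Borel set $A\subset U$ that is thin for $\eta$, the $U$-past and the $U$-future are conditionally independent given $\bg_r$ under $\eta^A$.
\end{definition}

By Lemma~\ref{lem:agree}\,\ref{ag3}, this property depends only on $n_U(\eta)$. For $U=Z$ it is \ref{C}.

\begin{proposition}\label{prop:exist}
Some element of $\Rep(b)$ satisfies \ref{C}.
\end{proposition}
\begin{proof}
We construct $\eta_\alpha\in\Rep(b)$, $\alpha\leq\alpha^*$, such that $\eta_\alpha$ is Markov in $U_\alpha$ and agrees with $\eta_\beta$ in $U_\beta$ for all $\beta<\alpha$. Then $\eta_{\alpha^*}$ is the required measure.

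\step{1}{Initial stage} Take any $\eta_0\in\Rep(b)$. By Lemma~\ref{lem:untangle}, the $\Omega$-past and the $\Omega$-future are functions of $\bg_r$. So $\eta_0$ is Markov in $U_0$.

\step{2}{Successor stage} Write $U\coloneqq U_\alpha$, $U'\coloneqq U_{\alpha+1}$ and $W\coloneqq W_\alpha$. The set $F\coloneqq F_{k(\alpha)}\setminus U$ is closed, thin, disjoint from $U$, and contains $W$. Let $\eta'=\eta_{\alpha+1}$ be obtained from $\eta_\alpha$ by Lemma~\ref{lem:glue}. It agrees with $\eta_\alpha$ in $U$, so it is Markov in $U$ and agrees with $\eta_\beta$ in $U_\beta$ for $\beta\leq\alpha$.

Let $A\subset U'$ be thin for $\eta'$. By \ref{CI1}, we may treat the cases $A\subset W$ and $A\subset U$ separately. The first follows from Lemma~\ref{lem:glue}\,\ref{gl3}, since the $U'$-past and the $U'$-future are functions of the past and of the future.

Let $A\subset U$, and consider a visit at time $r$. The $U$-arc through $r$ lies in a unique segment. Suppose that the $U$-future ends before $T$ at a point $z\in W$. Then $z\in F$ is the end of this segment, and the $U'$-future consists of the $U$-future followed by the $U'$-future at $z$. In all other cases the $U'$-future equals the $U$-future. The past is described in the same way.

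By Lemma~\ref{lem:glue}\,\ref{gl2}, given $r$ and the segment $\omega$, the parts of the path before and after $\omega$ are independent, with laws $\Pi_{\ini(\omega)}$ and $Q_{\out(\omega)}$. Hence, under $(\eta')^A$, the $U'$-past and the $U'$-future arise from the $U$-past and the $U$-future by applying a transition kernel to each of them, independently. The latter two are conditionally independent given $\bg_r$, and so the former two are as well.

\step{3}{Limit stage} Let $\alpha$ be a limit ordinal, and choose $\beta_j\uparrow\alpha$. By Lemma~\ref{lem:compact}, we may assume that $\eta_{\beta_j}$ converges narrowly to some $\eta_\alpha\in\Rep(b)$. By Lemma~\ref{lem:agree}\,\ref{ag2}, $\eta_\alpha$ agrees with $\eta_\beta$ in $U_\beta$ for every $\beta<\alpha$. It is therefore Markov in each $U_{\beta_j}$.

Let $A\subset U_\alpha$ be thin for $\eta_\alpha$. By \ref{CI1}, we may assume $A\subset U_{\beta_i}$ for some $i$. As $j\to\infty$, the $U_{\beta_j}$-past and the $U_{\beta_j}$-future converge in $\Arc$ to the $U_\alpha$-past and the $U_\alpha$-future, because every compact piece of graph in $U_\alpha$ lies in some $U_{\beta_j}$. Now \ref{CI2} shows that $\eta_\alpha$ is Markov in $U_\alpha$.
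\end{proof}

\subsection{From local to global: uniqueness}\label{sec:unique}

\begin{proposition}\label{prop:unique}
At most one element of $\Rep(b)$ satisfies \ref{D}.
\end{proposition}
\begin{proof}
Let $\eta,\eta'$ satisfy \ref{D}. We show by induction that they agree in every $U_\alpha$. For $\alpha=\alpha^*$ this means $\eta=\eta'$.

Apply Lemma~\ref{lem:untangle} to $\frac12(\eta+\eta')$. Under both measures, the $\Omega$-arc through a time $s$ is $\mathfrak a(\bg_s)$, and $\gamma_s$ has law $\Leb^d$. By Lemma~\ref{lem:agree}, they agree in $U_0$. Limit ordinals are covered by Lemma~\ref{lem:agree}\,\ref{ag1}.

Suppose that they agree in $U\coloneqq U_\alpha$, and write $U'\coloneqq U_{\alpha+1}$ and $W\coloneqq W_\alpha$. Almost every path visits $W$ finitely often. Since $U'=U\cup W$ is open, each visit before time $T$ starts exactly one $U$-arc. Conversely, each $U$-arc starting in $W$ comes from such a visit. Thus the law under $\eta^W|_{\{r<T\}}$ of the $U$-arc starting at $r$ is
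\[
n_U(\eta)|_{\{\ini(\omega)\in W\}}=\int_W\kappa_z\dd\nu_W(z),
\]
where the right-hand side is the disintegration with respect to $\ini$. The measure $\nu_W$ and the kernel $\kappa$ are the same for $\eta$ and $\eta'$. By \ref{D}, \eqref{eq:baire} and \ref{CI1}, both measures are Markov along $W$. Hence, at a visit $z\in W$ before time $T$, the next $U$-arc has conditional law $\kappa_z$ given the whole past.

Fix $s<T$, and work on the event $\{\bg_s\in U'\}$. Let $\sigma_0\coloneqq s$ if $\bg_s\in W$. Otherwise, let $\sigma_0$ be the final time of the $U$-arc through $s$. As long as $\sigma_j<T$ and $\bg_{\sigma_j}\in W$, let $\sigma_{j+1}$ be the final time of the $U$-arc starting at $\sigma_j$. This procedure stops after finitely many steps, at the end of the $U'$-future at $s$.

The law of $\gamma|_{[s,\sigma_0]}$ is the same under $\eta$ and $\eta'$. Whether a visit at time $r$ satisfies $r=\sigma_j$ is decided by the past at $r$. So, if the procedure continues, $\gamma|_{[\sigma_j,\sigma_{j+1}]}$ has conditional law $\kappa_{\bg_{\sigma_j}}$ given $\gamma|_{[s,\sigma_j]}$, under both measures. The $U'$-future at $s$ therefore has the same law under $\eta$ and $\eta'$. By Lemma~\ref{lem:agree}, they agree in $U'$.
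\end{proof}

\subsection{From thin sets to stopping times}\label{sec:stop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication \ref{B}$\Rightarrow$\ref{A} is immediate. By Propositions~\ref{prop:exist} and~\ref{prop:unique}, it remains to prove \ref{C}$\Rightarrow$\ref{B} and \ref{A}$\Rightarrow$\ref{D}.

\smallskip\noindent\underline{Proof of \ref{C}$\Rightarrow$\ref{B}.}
Let $A_k\coloneqq F_k\setminus\bigcup_{i<k}F_i$. For $z\in A_k$, let $P_z$ be the conditional law of the future given $\bg_r=z$ under $\eta^{A_k}$. For $z\in\Omega$, let $P_z$ be the law of the arc that follows $\mathfrak a(z)$ from $z$ to its endpoint $z'$ and, if $z'$ has time less than $T$, continues with law $P_{z'}$. Here $\mathfrak a$ is given by Lemma~\ref{lem:untangle}. For the points $z$ reached by paths in $G$, such an endpoint $z'$ lies in $\Sigma$. At the other points the definition of $P_z$ is irrelevant.

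Let $\tau$ be a stopping time. The law of $(\tau,\gamma)$ on $\{\bg_\tau\in A_k\}$ is the restriction of $\eta^{A_k}$ to $\{(r,\gamma):\tau(\gamma)=r\}$. This set depends only on the past at $r$. Since $\eta$ is Markov along $A_k$, the assertion of \ref{B} holds on $\{\bg_\tau\in\Sigma\}$.

On $\{\bg_\tau\in\Omega\}$, consider the stopping time $\sigma\coloneqq T\wedge\inf\{t\geq\tau:\bg_t\in\Sigma\}$. The arc $\gamma|_{[\tau,\sigma]}$ is almost surely the part of $\mathfrak a(\bg_\tau)$ after $\tau$. The case already proved applies to $\sigma$ on $\{\sigma<T\}$, and the tower property gives the assertion for $\tau$.

\smallskip\noindent\underline{Proof of \ref{A}$\Rightarrow$\ref{D}.}
Fix $F=F_k$ and a bounded Borel function $f$ of the future. Let $f'$ be its conditional expectation given the past under $\eta^F$. Divide $[0,T)$ into $2^n$ equal intervals $[q,q+h)$. Let $E_n$ be the set of visits $(r,\gamma)$ that are the first visit of $\gamma$ to $F$ in their interval. These sets depend only on the past, and they increase to $\{r<T\}$ up to an $\eta^F$-null set.

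Consider the stopping time $\tau_q\coloneqq T\wedge\inf\{t\geq q:\bg_t\in F\}$. The restriction of $\eta^F$ to $E_n\cap\{q\leq r<q+h\}$ is the law of $(\tau_q,\gamma)$ on $\{\tau_q<q+h\}$. By \ref{A}, there is a Borel function $\varphi_n$ on $Z$ with $f'=\varphi_n(\bg_r)$ almost everywhere on $E_n$. Thus $f'=\lim_n\varphi_n(\bg_r)$ almost everywhere on $\{r<T\}$. On $\{r=T\}$ the future is trivial. Hence $\eta$ is Markov along $F$.
\end{proof}

\subsection{From the selected representation to the continuity equation}
For $s\leq t$ and $\rho\in L^1(X)$, let $S_{s,t}\rho$ be the density of $(e_t)_\#\big((\rho\circ e_s)\eta^*\big)$.

\begin{corollary}[Selected solutions]\label{cor:semigroup}
Let $b$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item The curve $t\mapsto S_{s,t}\rho$ solves \eqref{eq:CE}, and $S_{t,u}S_{s,t}=S_{s,u}$ for $s\leq t\leq u$. For bounded $\rho$ and convex $\beta\colon\R\to\R$, the entropy $\int\beta(S_{s,t}\rho)\dd x$ is non-increasing in $t$.
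\item The time reversal of $\eta^*$ is the selected representation of $-b(T-t,x)$.
\item Let $b$ be autonomous and locally BV outside a closed subset of $X$ that is a countable union of closed sets of finite $\Ha^{d-1}$-measure. Then $S_{s,t}=S_{t-s}$ for a strongly continuous Markov semigroup $(S_t)_{t\geq0}$ on $L^p(X)$, $1\leq p<\infty$. Its generator extends $-b\cdot\nabla$ on $C^1(X)$, and its adjoint is the semigroup of $-b$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equation holds because $\eta^*$ is concentrated on integral curves. Moreover, $(S_{s,t}\rho)(\gamma_t)$ is the conditional expectation of $\rho(\gamma_s)$ given $\gamma_t$. The Markov property and Jensen's inequality give the rest of (1).

Property \ref{C} is preserved by time reversal and by restriction to a subinterval. Uniqueness therefore gives (2). In (3), Theorem~\ref{thm:main} applies on every time interval, since $\Ha^d(I\times F)<\infty$ when $\Ha^{d-1}(F)<\infty$. Uniqueness then shows that $S_{s,t}$ depends only on $t-s$, and (2) identifies the adjoint. For $\rho\in C^1(X)$, conditioning the identity $\rho(\gamma_0)=\rho(\gamma_t)-\int_0^t(b\cdot\nabla\rho)(\gamma_s)\dd s$ on $\gamma_t$ gives
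\[
S_t\rho=\rho-\int_0^tS_s(b\cdot\nabla\rho)\dd s .
\]
As the $S_t$ are contractions and $C^1(X)$ is dense, this yields strong continuity and the claim on the generator.
\end{proof}

\section{Non-uniqueness for uncountably many singular times}\label{sec:counter}

It suffices to prove Theorem~\ref{thm:counter} for $d=2$, since further coordinates can be left at rest. We identify $\T^2$ with $[0,1)^2$. Dyadic intervals and squares are half-open, and $C$ denotes an absolute constant.

\subsection{From permutations to vector fields}
The following lemma combines Depauw's vortex \cite{Dep03} with the realization of permutations by exchanges of adjacent cubes, as in Shnirelman \cite{Shn85}.

\begin{lemma}\label{lem:perm}
Let $\ell<\lambda\leq1$ be powers of $\frac12$. Let $\sigma\colon[0,1)\to[0,1)$ permute the dyadic intervals of length $\ell$ by translations and preserve each dyadic interval of length $\lambda$. For every compact time interval $G$, there is a divergence-free field $c\in L^\infty(G;BV(\T^2))$ with $|c|\leq C\lambda/|G|$ and with the following property. It has a flow of measure-preserving Borel bijections whose final map is $(x_1,x_2)\mapsto(\sigma(x_1),x_2)$ at all points with no dyadic coordinate.
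\end{lemma}
\begin{proof}
On the rectangle $(-a_1,a_1)\times(-a_2,a_2)$, consider the field $\nabla^\perp\max\{x_1^2/a_1^2,\,x_2^2/a_2^2\}$, extended by zero. It is bounded, BV and divergence-free. Its orbits are the boundaries of concentric rectangles, and all have period $4a_1a_2$. After half a period, the flow is the point reflection of the rectangle.

Reflecting a $2\ell\times\ell$ rectangle and then each of its two squares exchanges the squares by translations. This can be done in time $\tau$ with speed at most $C\ell/\tau$. By odd--even transposition sorting \cite[Section~5.3.4]{Knu98}, every permutation of $N=\lambda/\ell$ objects in a row is a product of $N$ rounds of disjoint adjacent transpositions. We perform these rounds, each in time $|G|/N$, simultaneously in all rows of squares of side $\ell$ and all blocks of length $\lambda$.
\end{proof}

\subsection{A fragmented isotopy}
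Given integers $N_0,N_1,\dots$, a \emph{word} of length $n$ is a tuple $w=(j_1,\dots,j_n)$ with $1\leq j_{k+1}\leq N_k$. Its \emph{children} are the words $wj$ with $1\leq j\leq N_n$. Set $I_\emptyset\coloneqq[0,1]$, and let $I_{wj}$ be the $j$-th of the $N_n$ equal closed subintervals of $I_w$. The next lemma is an iterated, approximate form of Banyaga's fragmentation \cite{Ban78}.

\begin{lemma}\label{lem:isotopy}
There are integers $N_n\geq2$, half-open squares $Q_w$, and a continuous path $(g_s)_{s\in[0,1]}$ of area-preserving homeomorphisms of $[0,1]^2$ such that $Q_\emptyset=[0,1)^2$, $g_0=\id$, $g_1\neq\id$, and, for every word $w$ of length $n$:
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item\label{is1} $Q_w$ has side $2^{-n}$ and contains each $Q_{wj}$, and their lower left corners differ by an element of $2^{-n-2}\mathbb Z^2$;
\item\label{is2} for $s,s'\in I_w$, the map $g_s\circ g_{s'}^{-1}$ is the identity outside a compact subset of the interior of $Q_w$.
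\end{enumerate}
\end{lemma}
\begin{proof}
We construct, along with $Q_w$, smooth functions $h_w$ compactly supported in its interior. Let $g^n_s$ be the flow of $\nabla^\perp H^n_s$, where $H^n_s\coloneqq h_w/|I_w|$ for $s\in I_w$ and $w$ of length $n$. Choose $h_\emptyset$ so that $\varepsilon\coloneqq\|g^0_1-\id\|_\infty>0$.

Suppose that level $n$ is defined. Each $Q_w$ contains nine squares $Q^1,\dots,Q^9$ of half its side whose corners are placed as in \ref{is1}. Their interiors cover the interior of $Q_w$. By a partition of unity, write $h_w=h^1+\dots+h^9$, where $\spt h^i$ lies in $\spt h_w$ and in the interior of $Q^i$. Given an integer $M$, put
\[
N_n\coloneqq9M,\qquad Q_{wj}\coloneqq Q^i,\qquad h_{wj}\coloneqq h^i/M\qquad\text{for }j\equiv i\pmod 9 .
\]
Then $H^{n+1}_s=9h^i/|I_w|$ on $I_{wj}$. So $H^{n+1}$ is bounded in $C^3$ independently of $M$, and its average over nine consecutive children of $I_w$ is $H^n$. By the Lie--Trotter formula, $g^{n+1}_s\to g^n_s$ uniformly in space and in $s$ as $M\to\infty$. The maps $(g^n_s)^{-1}$ are uniformly Lipschitz, so the inverses converge as well. We fix $M$ so large that both errors are at most $2^{-n-2}\varepsilon$.

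The maps $g^n_s$ and their inverses now converge uniformly as $n\to\infty$. The limits $g_s$ are area-preserving homeomorphisms, and $\|g_1-\id\|_\infty\geq\varepsilon/2$. If $w$ has length $n$, $s,s'\in I_w$ and $m\geq n$, then $g^m_s\circ(g^m_{s'})^{-1}$ is the identity outside $\spt h_w$. This passes to the limit and proves \ref{is2}.
\end{proof}

\subsection{From the isotopy to two flows}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We use the words, the squares and the isotopy of Lemma~\ref{lem:isotopy}.

\step{1}{Singular times} The set $D$ contains a nonempty perfect set $P$. We can therefore choose compact intervals $J_w\subset(0,T)$ whose interiors meet $P$, as follows. The intervals $J_{w1},\dots,J_{wN_n}$ are disjoint and lie in this order in the interior of $J_w$. The intervals of level $n$ have total length at most $2^{-n}T$. Then
\[
K\coloneqq\bigcap_n\bigcup_{|w|=n}J_w
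\]
is a compact null subset of $D$. The closures of the components of $J_w\setminus\bigcup_jJ_{wj}$, from left to right, are the \emph{gaps} $G_{w,0},\dots,G_{w,N_n}$ of level $n$. Let $\delta_n>0$ be the least length of a gap of level $n$. Let $\theta\colon I\to[0,1]$ be the continuous non-decreasing function that maps each $J_w$ onto $I_w$. It is constant on every gap.

\step{2}{Changes of coordinates} Let $R_n\coloneqq[0,2^{-n})^2$. We define measure-preserving bijections $c_w$ of $[0,1)^2$ that translate $Q_w$ onto $R_n$, where $n=|w|$. Set
\[
c_\emptyset\coloneqq\id,\qquad c_{wj}\coloneqq\pi_{w,j}\circ c_w .
\]
Here $\pi_{w,j}$ is the identity outside $R_n$. On $R_n$, it is the translation modulo $2^{-n}$ that moves $c_w(Q_{wj})$ onto $R_{n+1}$. By Lemma~\ref{lem:isotopy}\,\ref{is1}, it permutes the dyadic squares of side $2^{-n-2}$ in $R_n$. We also set $\pi_{w,0}=\pi_{w,N_n+1}\coloneqq\id$.

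For $t\in K$, let $w_n$ be the word of length $n$ with $t\in J_{w_n}$, and set $c_t\coloneqq\lim_nc_{w_n}$. If $u\in Q_{w_n}\setminus Q_{w_{n+1}}$, then $c_{w_m}(u)$ is constant for $m>n$ and lies in $R_n\setminus R_{n+1}$. At most one point belongs to all $Q_{w_n}$, and it is sent to $0$. So $c_t$ is well defined and injective.

\step{3}{The vector field} Choose integers $1\leq p_1<p_2<\cdots$ with $p_{n+1}\geq p_n+3$ and
\begin{equation}\label{eq:lambda}
\lambda_n\coloneqq2^{1-p_{n+1}}\leq\min\{1,2^{-n}\delta_n\}\qquad\text{for all }n\geq0 .
\end{equation}
Let $\mathcal V$ be the set of pairs $v=(v',x_2)$, where $v'$ is a binary sequence that is not eventually constant and $x_2\in[0,1)$ is not dyadic. We equip it with the natural product probability. For $u=(u_1,u_2)\in[0,1)^2$, define $E(u,v)\coloneqq(x_1,x_2)$ by prescribing the binary digits of $x_1$. The positions $p_n$ and $p_n+1$ carry the $n$-th digits of $u_1$ and $u_2$, with terminating expansions for dyadic numbers. The remaining positions carry the digits of $v'$.

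The map $E$ is Borel, injective and measure-preserving. Its image $X_0$ is a Borel set of full measure containing no point with a dyadic coordinate. Moreover,
\begin{equation}\label{eq:close}
|E(u,v)-E(u',v)|\leq\lambda_n\quad\text{if $u,u'$ lie in the same dyadic square of side }2^{-n}.
\end{equation}

Let $|w|=n$ and $0\leq j\leq N_n$. Under $E$, the map $\pi_{w,j+1}\circ\pi_{w,j}^{-1}$ changes only the digits of $x_1$ in the positions $p_{n+1},\dots,p_{n+2}+1$, as a function of the first $p_{n+2}+1$ digits. It thus corresponds to a permutation as in Lemma~\ref{lem:perm} with $\lambda=\lambda_n$. On the gap $G_{w,j}$, let $b$ be the field given by that lemma. Set $b\coloneqq0$ at all other times.

By \eqref{eq:lambda}, $|b|\leq C2^{-n}$ on the gaps of level $n$. During such a gap, every trajectory moves by at most $C\lambda_n$. A compact subset of $I\setminus K$ meets only finitely many gaps. Hence $b$ is bounded, divergence-free and BV off $K\times X\subset D\times X$.

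\step{4}{The flows} Set $k^0_t\coloneqq\id$ and $k^1_t\coloneqq g_{\theta(t)}$. For $x=E(u,v)$ and $i=0,1$, define
\begin{equation}\label{eq:flows}
\Phi^i_t(x)\coloneqq
\begin{cases}
E\big(k^i_t(u),v\big)&\text{if }t\notin J_\emptyset,\\
E\big(c_w(k^i_t(u)),v\big)&\text{if $t$ is an endpoint of }J_w,\\
E\big(c_t(k^i_t(u)),v\big)&\text{if }t\in K .
\end{cases}
\end{equation}
During each gap, let $\Phi^i_t(x)$ follow the flow of Lemma~\ref{lem:perm}. This is consistent. Indeed, at the two ends of $G_{w,j}$, formula \eqref{eq:flows} uses the coordinates $\pi_{w,j}\circ c_w$ and $\pi_{w,j+1}\circ c_w$, while $k^i_t$ is constant on the gap.

We claim that, for every word $w$ of length $n$,
\begin{equation}\label{eq:osc}
\sup_{s,t\in J_w}|\Phi^i_t(x)-\Phi^i_s(x)|\leq C\lambda_n .
\end{equation}
Let $a$ be the left endpoint of $J_w$, and let $u'\coloneqq k^i_a(u)$. First let $t\in J_w$ be a time covered by \eqref{eq:flows}. If $u'\notin Q_w$, then $k^i_t(u)=u'$ by Lemma~\ref{lem:isotopy}\,\ref{is2}, and all deeper changes of coordinates fix $c_w(u')$. So $\Phi^i_t(x)=\Phi^i_a(x)$. If $u'\in Q_w$, then $k^i_t(u)\in Q_w$, and the coordinate map used at time $t$ sends $Q_w$ into $R_n$. So \eqref{eq:close} gives $|\Phi^i_t(x)-\Phi^i_a(x)|\leq\lambda_n$. All remaining times in $J_w$ lie in gaps of level $m\geq n$, where the displacement is at most $C\lambda_m\leq C\lambda_n$. This proves the claim.

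\step{5}{Verification} Every $t\in K$ is interior to $J_{w_n}$ for all $n$. By \eqref{eq:osc}, the path $t\mapsto\Phi^i_t(x)$ is therefore continuous. Outside the intervals of level $n$, it consists of finitely many integral curves. There are at most $T/\delta_n$ words of length $n$, so \eqref{eq:osc} and \eqref{eq:lambda} give
\[
\Big|\Phi^i_t(x)-x-\int_0^tb\big(s,\Phi^i_s(x)\big)\dd s\Big|
\leq\sum_{|w|=n}\big(C\lambda_n+\|b\|_\infty|J_w|\big)\leq C2^{-n}T .
\]
Letting $n\to\infty$ proves (i).

At the times in \eqref{eq:flows}, $\Phi^i_t$ is injective because $E$, $c_w$, $c_t$ and $k^i_t$ are. In the first two cases it also preserves the measure. Both properties persist during the gaps. Since $I\setminus K$ is dense and the paths are continuous, the measure is preserved for $t\in K$ as well. This proves (ii).

Finally, $\Phi^0_T=\id$ and $\Phi^1_T(E(u,v))=E(g_1(u),v)$. As $g_1$ is continuous and differs from the identity, (iii) follows.
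\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $\varphi$ be a gauge with $\varphi(r)=o(r^d)$ as $r\to0$. Choose $r_n\downarrow0$ so fast that $2^n\varphi(r_n)r_n^{-d}\to0$, and a Cantor set $D$ that is covered, for each $n$, by $2^n$ intervals of length $r_n$. Then $\Ha^\varphi(D\times X)=0$. Thus Theorem~\ref{thm:main} fails with $\Ha^\varphi$ in place of $\Ha^d$ when $d\geq2$.
\item For bounded $\rho_0$, both $\rho^i_t\coloneqq\rho_0\circ(\Phi^i_t)^{-1}$ solve \eqref{eq:CE}, and $\int\beta(\rho^i_t)\dd x$ is constant in $t$ for every continuous $\beta$. They differ for suitable $\rho_0$. So monotonicity of the entropy does not select a solution either.
\item The field is built from vortices contained in the unit cube. Extended by zero, it is divergence-free on $\R\times\R^d$. Hence both \cite[Theorem~1.1]{Pit26b} and \cite[Theorem~1.3]{Pit26b} fail, in their original setting, for $d\geq2$ and every uncountable closed $D\subset\R$.
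\end{enumerate}
\end{remark}

\appendix
\section{Measurability of maps}

\subsubsection*{Arcs}
On the open set $\{(r,\gamma):\bg_r\in U\}$, the final time of the $U$-arc through $r$ is lower semi-continuous, and its initial time is upper semi-continuous. The $U$-past and the $U$-future are therefore Borel maps into $\Arc$. The enumeration in the proof of Lemma~\ref{lem:agree} shows that $n_U(\eta)$ is a well-defined $\sigma$-finite measure.

\subsubsection*{Visits}
For Borel $A\subset Z$, the sets $\{N_A\geq n\}$ are analytic, so $N_A$ is universally measurable. If $A$ is thin for $\eta$, there is a Borel set of full measure on which $N_A<\infty$. Over this set, the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec95} splits $\{(r,\gamma):\bg_r\in A\}$ into countably many disjoint Borel graphs. This justifies \eqref{eq:visit} and the definition of $m(\eta)$.

\subsubsection*{Stopping times}
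By Galmarino's test \cite[IV.100]{DM78}, a stopping time $\tau$ satisfies $\tau(\gamma)=r$ if and only if $\tau(\gamma_{\cdot\wedge r})=r$. Hence $\{(r,\gamma):\tau(\gamma)=r\}$ depends only on the past at $r$. If $F$ is closed and $\sigma=T\wedge\inf\{s\geq\tau:\bg_s\in F\}$, then for $t<T$
\[
\{\sigma\leq t\}=\{\tau\leq t\}\cap\Big\{\inf_{s\in\mathbb Q\cap[0,t]}\operatorname{dist}\big(\bg_{s\vee\tau},F\big)=0\Big\}\in\F_t .
\]
So the hitting times used in Section~\ref{sec:stop} are stopping times of the natural filtration.

\begin{thebibliography}{BGMS09}

\bibitem[Aiz78a]{Aiz78a} M.~Aizenman. On vector fields as generators of flows: a counterexample to Nelson's conjecture. \emph{Ann. of Math.} 107 (1978), 287--296.

\bibitem[Aiz78b]{Aiz78b} M.~Aizenman. A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$. \emph{Duke Math. J.} 45 (1978), 809--813.

\bibitem[Amb04]{Amb04} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158 (2004), 227--260.

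\bibitem[ACF15]{ACF15} L.~Ambrosio, M.~Colombo, and A.~Figalli. Existence and uniqueness of maximal regular flows for non-smooth vector fields. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 1043--1081.

\bibitem[AC14]{AC14} L.~Ambrosio and G.~Crippa. Continuity equations and ODE flows with non-smooth velocity. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1191--1244.

\bibitem[Ban78]{Ban78} A.~Banyaga. Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique. \emph{Comment. Math. Helv.} 53 (1978), 174--227.

\bibitem[BGMS09]{BGMS09} M.~Beiglb\"ock, M.~Goldstern, G.~Maresch, and W.~Schachermayer. Optimal and better transport plans. \emph{J. Funct. Anal.} 256 (2009), 1907--1927.

\bibitem[BB20]{BB20} S.~Bianchini and P.~Bonicatto. A uniqueness result for the decomposition of vector fields in $\R^d$. \emph{Invent. Math.} 220 (2020), 255--393.

\bibitem[BJ22]{BJ22} C.~Boubel and N.~Juillet. The Markov-quantile process attached to a family of marginals. \emph{J. \'Ec. polytech. Math.} 9 (2022), 1--62.

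\bibitem[CCS20]{CCS20} G.~Ciampa, G.~Crippa, and S.~Spirito. Smooth approximation is not a selection principle for the transport equation with rough vector field. \emph{Calc. Var. Partial Differential Equations} 59 (2020), no.~13.

\bibitem[CCS23]{CCS23} M.~Colombo, G.~Crippa, and M.~Sorella. Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence. \emph{Ann. PDE} 9 (2023), no.~21.

\bibitem[DLG22]{DLG22} C.~De~Lellis and V.~Giri. Smoothing does not give a selection principle for transport equations with bounded autonomous fields. \emph{Ann. Math. Qu\'e.} 46 (2022), 27--39.

\bibitem[DM78]{DM78} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential}. North-Holland, 1978.

\bibitem[Dep03]{Dep03} N.~Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.

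\bibitem[DL89]{DL89} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem[HT23]{HT23} L.~Huysmans and E.~S.~Titi. Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation. Preprint, 2023.

\bibitem[INW66]{INW66} N.~Ikeda, M.~Nagasawa, and S.~Watanabe. A construction of Markov processes by piecing out. \emph{Proc. Japan Acad.} 42 (1966), 370--375.

\bibitem[Kec95]{Kec95} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kel84]{Kel84} H.~G.~Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 399--432.

\bibitem[Knu98]{Knu98} D.~E.~Knuth. \emph{The Art of Computer Programming, Vol.~3}. Second edition, Addison-Wesley, 1998.

\bibitem[MPS24]{MPS24} G.~Mescolini, J.~Pitcho, and M.~Sorella. On vanishing diffusivity selection for the advection equation. arXiv:2411.12910.

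\bibitem[MS20]{MS20} E.~Miot and N.~Sharples. On solutions of the transport equation in the presence of singularities. arXiv:2006.09200.

\bibitem[Pit24]{Pit24} J.~Pitcho. On the stochastic selection of integral curves of a rough vector field. arXiv:2407.02364.

\bibitem[Pit26a]{Pit26a} J.~Pitcho. On the existence of Markovian measures on continuous paths. arXiv:2605.29036.

\bibitem[Pit26b]{Pit26b} J.~Pitcho. On the unique Markovian selection of integral curves of a vector field singular over a countable set of times. arXiv:2612.05812.

\bibitem[Shn85]{Shn85} A.~I.~Shnirelman. On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid. \emph{Mat. Sb.} 128 (1985), 82--109.

\end{thebibliography}

\end{document}
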